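\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mcE}{\mathscr E}
\newcommand{\mcM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\tX}{\widetilde X}
\newcommand{\bT}{\overline T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
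\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}
\title[Six lines and surfaces with $p_g=0$ and $K^2=3$]{Six lines and the Mendes Lopes--Pardini surfaces with $p_g=0$ and $K^2=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the surfaces of general type with $p_g=0$ and $K^2=3$ whose bicanonical map factors through a double cover of an Enriques surface. Mendes Lopes and Pardini proved that they form an irreducible uniruled family of dimension 6, whose general member has bicanonical map of degree 2. We give a short proof, by showing that the Enriques surface is a bidouble plane branched on six lines tangent to a possibly degenerate conic. This gives equations for all the surfaces of the family, with parameters in an open subset of $\A^6$. In particular the family is unirational.
\end{abstract}

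\maketitle

\section{Introduction}
Surfaces of general type with $p_g=0$ are far from being classified, but much can be said about those whose bicanonical map is not birational. The possible bicanonical images were determined by Mendes Lopes and Pardini.

\begin{thm}[{\cite[Thm.~5.1]{mp8}}]\label{image}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2\ge 3$ whose bicanonical map $\fie$ is not birational. Then one of the following holds:

i) the image of $\fie$ is rational;

ii) $K^2=3$ and $\fie$ is a morphism of degree $2$ onto an Enriques sextic.
\end{thm}

In \cite{mp} the same authors showed that case ii) occurs and described its moduli. Let $\mcM$ be the moduli space of canonical models of surfaces of general type with $p_g=0$ and $K^2=3$. Let $\mcE\subset\mcM$ be the set of surfaces $X$ having an involution $\si$ such that $\fie\circ\si=\fie$ and $X/\si$ is birational to an Enriques surface. This set contains all the surfaces of case ii), as well as the surfaces with $K^2=3$ of Keum and Naie \cite{naie}. The main result of \cite{mp} (Theorem 7.1 and Proposition 7.5) is that $\mcE$ is constructible, that its closure is irreducible and uniruled of dimension 6, and that case ii) is the complement in $\mcE$ of an irreducible closed subset of codimension 1. Y.~Chen later proved that the closure of $\mcE$ is a component of $\mcM$ (\cite{chen}, see \cite[Thm.~5.9]{cat}).

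The purpose of this paper is to give a short proof of the result of \cite{mp}, in the following more precise form.

\begin{thm}\label{main}
There exist a Zariski open set $\cU\subset\A^6$, meeting the coordinate hyperplane $\eps=0$, and a morphism $\Psi\colon\cU\to\mcM$ with finite fibres and with image $\mcE$. Hence $\mcE$ is constructible and its closure is irreducible and unirational of dimension $6$.

The bicanonical map of every surface in $\mcE$ is a morphism. It has degree $2$ onto an Enriques sextic if $\eps\ne0$, and degree $4$ onto a cubic if $\eps=0$.
\end{thm}

The surfaces are given explicitly by formulas \eqref{lines}, \eqref{quadrics}, \eqref{xi} and \eqref{root}. The unirationality is already asserted in the survey \cite{bcp}, in its account of the work of Mendes Lopes and Pardini; the statement proved in \cite{mp} is uniruledness.

As in \cite{mp}, the problem is to classify Enriques surfaces with seven disjoint nodal curves and a suitable nef class $B$ with $B^2=6$. The proof in \cite{mp} writes $B$ as a sum of three elliptic half-pencils, lists their singular fibres and passes to a $\Z_2^3$-cover. Irreducibility then requires a deformation argument, and a further argument to connect the two double covers with the same branch curve.

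We avoid these steps by subtracting from $B$ one of the seven curves, $N_0$. A single inequality, coming from the index theorem, shows that $|B-N_0|$ gives a morphism of degree 4 onto the plane. This is a bidouble cover branched on three pairs of lines, and the image of $N_0$ is a conic, possibly a double line, tangent to all of them. The two double covers with the same branch curve are interchanged by swapping the lines of one pair. Apart from general surface theory, the proof of Theorem \ref{main} uses only facts (E1) and (E2) below.

Several ingredients are borrowed. Section \ref{reduction} is in substance \cite[\S2]{mp}, which relies on \cite{mpb} and \cite{xiao}; we include proofs. The use of the binary code of the nodal curves is also taken from \cite{mp}, and the divisors $D_i,D_i'$ of Section \ref{structure} appear, for another purpose, in the proof of \cite[Lemma~4.3]{mp}. Bidouble planes branched on three pairs of lines are a special case of the classical construction of Enriques surfaces from three quadrics in $\pp^5$ \cite[Ch.~VIII]{be}, and were studied by Oudompheng \cite{oud} as quotients of Campedelli surfaces. Six tangents to a conic are the classical branch locus of a Kummer double plane (see e.g.\ \cite[\S5]{cms}). Formula \eqref{xi} is an instance of unprojection, a technique applied to another family with $p_g=0$ and $K^2=3$ in \cite{np}.

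The paper is organized as follows. Section \ref{reduction} reduces the problem to Enriques surfaces. In Section \ref{equations} we write down a three-parameter family of these, and in Section \ref{structure} we show that there are no others. Section \ref{family} contains the proof of Theorem \ref{main} and its consequences.

\medskip
\noindent{\bf Notation and conventions:}
Varieties are complex, and $\equiv$ is linear equivalence. A nodal curve is a smooth rational curve of self-intersection $-2$. A line in $\pp^2$ and its equation are denoted by the same letter. References to \cite{mp} are to the arXiv version.

Let $N$ be a sum of disjoint nodal curves on a smooth projective surface. For a divisor class $C$ we set
\[
n(C):=\sum_\Theta (C\Theta)^2,\qquad C^*:=C+\frac12\sum_\Theta(C\Theta)\Theta,
\]
where $\Theta$ runs over the components of $N$. Then $(C^*)^2=C^2+n(C)/2$. We use Kawamata--Viehweg vanishing in this form: if $2M-N$ is nef and big, then $h^i(K+M)=0$ for $i>0$. Recall also that a double cover of a smooth surface has at most canonical singularities if and only if its branch curve is reduced with at most simple singularities \cite[III.7]{bpv}.

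On a smooth Enriques surface $Y$, the lattice $\Num(Y)=\Pic(Y)/\{0,K_Y\}$ is even and unimodular of rank 10, irreducible curves satisfy $C^2\ge-2$, and $\chi(D)=1+D^2/2$. We need two more facts:
\begin{itemize}
\item[(E1)] If $D^2>0$, there is a class $F$ with $F^2=0$ and $0<FD\le\sqrt{D^2}$ \cite[Cor.~2.7.1]{codo}.
\item[(E2)] If $D$ is nef, $D^2\ge4$, and there is no class $F$ with $F^2=0$ and $FD=1$, then $|D|$ is base point free \cite[Props.~3.1.4, 3.1.6, Thm.~4.4.1]{codo}.
\end{itemize}

\section{From surfaces with $p_g=0$ and $K^2=3$ to Enriques surfaces}\label{reduction}
In this section we describe $\mcE$ in terms of the following data.

\smallskip
\noindent{\bf Set--up:} A \emph{triple} $(Y,N,L)$ consists of a smooth Enriques surface $Y$, a sum $N$ of seven disjoint nodal curves, and a class $L\in\Pic(Y)$ such that
\[
B:=2L-N
\]
is nef, is orthogonal to every component of $N$, and has $B^2=6$. A curve $\Ga\in|B|$ is \emph{admissible} if it is reduced, is disjoint from $N$, and has at most simple singularities. We denote by $\tX\to Y$ the double cover defined by the relation $2L\equiv\Ga+N$.

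\begin{prop}\label{down}
Every surface in $\mcE$ is the canonical model of $\tX$, for some triple and some admissible curve.
\end{prop}
\begin{proof}
Let $S$ be the minimal model and let $\beta\colon V\to S$ be the blow-up of the $k$ isolated fixed points of $\si$. The quotient $\pi\colon V\to W:=V/\si$ is a double cover of smooth surfaces. It is given by a relation $2L_W\equiv\Ga_W+N$, where $N$ is a sum of $k$ disjoint nodal curves and $\Ga_W$ is smooth and disjoint from $N$. Set $M:=K_W+L_W$ and $D:=2M-N$. Then $K_V\equiv\pi^*M$ and $\pi^*D\equiv2\beta^*K_S$. So $D$ is nef, is orthogonal to the components of $N$, and has $D^2=6$.

The two eigenspaces of $\si$ on $H^0(2K_V)$ are $H^0(2M)$ and $H^0(K_W+M)$. The first is nonzero because $2K_W$ and $2L_W$ are effective. Since $\fie\circ\si=\fie$, the second is zero, and so $\chi(K_W+M)=0$ by vanishing. Also $\chi(M)=\chi(-L_W)=\chi(\OO_V)-\chi(\OO_W)=0$. By Riemann--Roch these two equalities give $M^2=-2$ and $MK_W=0$, that is,
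\[
k=7,\qquad DK_W=0.
\]

Let $\rho\colon W\to Y$ be the morphism to the minimal model. The class $K_W$ is numerically equivalent to an effective divisor supported on the whole exceptional locus, so $D$ is orthogonal to all exceptional curves. Let $E$ be an exceptional $(-1)$-curve. The $\Q$-divisor $E^*$ is effective, nonzero and orthogonal to $D$. By the index theorem $(E^*)^2<0$, that is, $n(E)\le1$. Since $EN=2EM$ is even, we get $EN=EM=0$. Thus $N$, $M$ and $D$ are pull-backs from the surface obtained by contracting $E$, and we can repeat the argument there.

It follows that $\rho$ is an isomorphism near $N$ and that $M\equiv\rho^*(K_Y+L)$, where $L:=\rho_*L_W$. Hence $(Y,N,L)$ is a triple, and $\Ga:=\rho_*\Ga_W\in|B|$ is reduced and disjoint from $N$. The double cover $\tX$ is the normalization of $Y$ in $\C(V)$, and $K_V$ is the pull-back of $K_{\tX}$. So $\tX$ has canonical singularities and $\Ga$ is admissible.
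\end{proof}

The converse also holds.

\begin{prop}\label{up}
For every triple and every admissible curve, the canonical model $X$ of $\tX$ belongs to $\mcE$. The systems $|2K_X|$ and $|B|$ have the same pull-back to $\tX$.
\end{prop}
\begin{proof}
The surface $\tX$ has canonical singularities, and the seven curves over $N$ are $(-1)$-curves in its smooth locus. Let $X'$ be the surface obtained by contracting them. Then $2K_{X'}$ and $B$ have the same pull-back to $\tX$, so $K_{X'}$ is nef and $K_{X'}^2=3$. Since $L^2=-2$, vanishing gives $p_g(\tX)=h^0(K_Y+L)=1+L^2/2=0$. Finally $h^0(2K_{X'})=4=h^0(B)$, so every bicanonical section comes from $Y$.
\end{proof}

\section{Enriques surfaces with 7 nodal curves: equations}\label{equations}
Here we construct triples depending on three parameters and compute their systems $|B|$.

\begin{constr}\label{constr}
Let $(x_1:x_2:x_3)$ be coordinates on $\pp^2$ and let $\tau=(\eps,a_1,a_2)\in\A^3$. For $\{i,j\}=\{1,2\}$ set
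\begin{equation}\label{lines}
\begin{gathered}
l_i:=x_i+2x_3+\eps^2x_j,\qquad l_i':=x_i+2a_ix_3+\eps^2a_i^2x_j,\\
l_3:=x_1,\qquad l_3':=x_2,\qquad Q:=x_3^2-\eps^2x_1x_2 .
\end{gathered}
\end{equation}
We take $\tau$ in the open set $U\subset\A^3$ where the six lines are distinct. Explicitly, $a_1,a_2\notin\{0,1\}$ and none of $\eps^2$, $\eps^2a_1$, $\eps^2a_2$, $\eps^2a_1a_2$ equals 1. Let $P_i:=l_i\cap l_i'$ for $i=1,2,3$.

If $\eps\ne0$, the six lines are tangent to the smooth conic $Q=0$, so no three are concurrent. If $\eps=0$, there are exactly two triple points: $P_1=(0:1:0)$ lies on $l_1,l_1',l_3$, and $P_2=(1:0:0)$ lies on $l_2,l_2',l_3'$. In both cases no point lies on a line from each of the three pairs. Therefore the involution $\iota\colon(x,z)\mapsto(x,-z)$ acts freely on the surface
\begin{equation}\label{quadrics}
\bT:=\{z_1^2=l_1l_1',\ \ z_2^2=l_2l_2',\ \ z_3^2=l_3l_3'\}\subset\pp^5 .
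\end{equation}

The singularities of $\bT$ become worse at $\eps=0$, so we use a partial resolution. For $\{i,j\}=\{1,2\}$ let $m_i:=x_i+(1+a_i)x_3+\eps^2a_ix_j$. Expanding, one finds $m_i^2-l_il_i'=(1-a_i)^2Q$. So, if we put
\[
u_i:=\frac{m_i+z_i}{1-a_i},\quad v_i:=\frac{m_i-z_i}{1-a_i},\qquad
u_3:=x_3+\eps z_3,\quad v_3:=x_3-\eps z_3,
\]
then $\bT$ is defined by $z_3^2=x_1x_2$ and $u_1v_1=u_2v_2=u_3v_3$. Let $T\subset\pp^5\times\pp^1\times\pp^1$ be defined by
\begin{equation}\label{T}
z_3^2=x_1x_2,\qquad s_iu_i=t_iv_3,\quad s_iu_3=t_iv_i\quad(i=1,2),
\end{equation}
where $(s_i:t_i)$ are coordinates on the two copies of $\pp^1$. It maps onto $\bT$. The involution $\iota$ exchanges the $u$'s with the $v$'s, and it lifts to a free involution of $T$ exchanging $s_i$ with $t_i$. Finally, let $R\subset T$ be the subscheme $s_1=s_2=0$.
\end{constr}

\begin{prop}\label{K3}
Let $\tau\in U$. Then:
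\begin{enumerate}
\item $T$ is a K3 surface whose singularities are $12$ nodes, four over each point $P_i$;
\item on the minimal resolution of $T$, the curves along which $l_i$ vanishes to odd order are the exceptional curves of the four nodes over $P_i$;
\item $R$ is a smooth conic, it maps onto the curve $Q=0$, and it is disjoint from $\iota R$ and from the nodes.
\end{enumerate}
\end{prop}
\begin{proof}
The map $T\to\bT$ is an isomorphism away from the loci $u_i=v_i=u_3=v_3=0$, $i=1,2$. If $\eps\ne0$ these loci are empty, because $x_3=x_1x_2=m_i=0$ implies $x=0$. If $\eps=0$ they lie over $P_1$ and $P_2$.

By \eqref{quadrics}, $\bT$ is smooth over $\pp^2\setminus\{P_1,P_2,P_3\}$. Over $\pp^2\setminus\{P_i\}$ the form $l_i$ is locally a unit times a square on $\bT$. If no third line passes through $P_i$, then over $P_i$ there are four nodes $z_i^2=l_il_i'$, and $l_i$ vanishes to order 1 on their exceptional curves.

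It remains to examine $P_1$ and $P_2$ when $\eps=0$. By symmetry we consider $P_1$, and set $x_2=1$. Near $P_1$ the function $l_2l_2'$ is a unit, so $T$ splits into two isomorphic pieces according to the sign of $z_2$, and $(s_2:t_2)$ can be eliminated. As $u_3=v_3=x_3$, the two equations in \eqref{T} with $i=1$ define the minimal resolution of the quadric cone
\[
\{u_1v_1=x_3^2\}=\{z_1^2=l_1l_1'\}\subset\A^3_{x_1,x_3,z_1}.
\]
Each piece is the double cover $z_3^2=x_1$ of this resolution. Let $A$ be the exceptional curve. The plane $x_1=0$ cuts the cone in the two distinct rulings $z_1^2=4a_1x_3^2$. So the branch curve consists of $A$ and of two disjoint curves transverse to $A$, and each piece has two nodes. The form $l_1$ vanishes simply along $A$, and elsewhere only along the ruling $l_1=z_1=0$, which is not in the plane $x_1=0$. Hence $l_1$ has order 2 on the curve over $A$, and order 1 on the exceptional curves of the two nodes.

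This proves (2) and the statement on the singularities. The surface $T$ is connected, since $\bT$ and the fibres of $T\to\bT$ are. It is a complete intersection whose equations have total multidegree $(6,2,2)$, so $K_T\equiv0$. Its resolution contains rational curves, hence is a K3 surface. This proves (1).

The scheme $R$ is given by $v_1=v_2=v_3=0$ and $z_3^2=x_1x_2$. So it is a smooth conic in a plane with coordinates $x_1,x_2,z_3$, and it maps onto $Q=0$. It is disjoint from $\iota R=\{t_1=t_2=0\}$. The curve $Q=0$ contains $P_i$ only if $\eps=0$ and $i\in\{1,2\}$. In the local picture above, $R$ lies over the strict transform $s_1=0$ of the ruling $x_3=z_1-x_1=0$. This ruling is not in the plane $x_1=0$, so $R$ misses the nodes.
\end{proof}

Let $Y=Y_\tau$ be the minimal resolution of $T/\iota$. It is an Enriques surface. The projection $f\colon Y\to\pp^2$ has degree 4, and
\[
\C(Y)=\C(\pp^2)(z_1/z_3,\,z_2/z_3)
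\]
is a Galois extension of $\C(\pp^2)$ with group $\Z_2^2$. Let $H$ be the pull-back of a line, let $N_0$ be the image of $R$, and let $N_i,N_i'$ be the exceptional curves of the two nodes of $T/\iota$ over $P_i$. By Proposition \ref{K3} these are seven disjoint nodal curves, $HN_0=2$, and there are effective divisors $D_i$ with
\begin{equation}\label{odd}
f^*l_i=2D_i+N_i+N_i'\qquad(i=1,2,3).
\end{equation}
Let $N$ be the sum of the seven curves and set
\begin{equation}\label{L}
L:=2H+N_0-D_1-D_2-D_3 .
\end{equation}
Then $B=2L-N\equiv H+N_0$. This class is orthogonal to the components of $N$, so it is nef, and $B^2=6$. Thus $(Y_\tau,N,L)$ is a triple.

We regard the sections of $B$ as rational sections of $H$ having at most a simple pole along $N_0$. Set
\begin{equation}\label{xi}
\xi:=\frac{u_1u_2}{v_3}+\frac{v_1v_2}{u_3}
=\frac{2\,(m_1m_2x_3+x_3z_1z_2+\eps m_2z_1z_3+\eps m_1z_2z_3)}{(1-a_1)(1-a_2)\,Q}.
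\end{equation}

\begin{prop}\label{system}
The sections $x_1,x_2,x_3,\xi$ are a basis of $H^0(Y_\tau,B)$, and $|B|$ is base point free. The corresponding morphism is birational onto a sextic if $\eps\ne0$, and has degree $2$ onto a cubic if $\eps=0$.
\end{prop}
\begin{proof}
On $T$ we have $u_1u_2/v_3=u_2t_1/s_1=u_1t_2/s_2$. Since $s_1,s_2$ generate the ideal of $R$, this is regular outside $R$ and has at most a simple pole along $R$. It does have a pole, because $u_2=2m_2/(1-a_2)$ on $R$ is not identically zero. The other summand of $\xi$ is its conjugate under $\iota$. So $\xi$ descends to a section of $B$ which does not come from $H^0(H)$. As $h^0(B)=4$, we have a basis.

The common zero locus of $x_1,x_2,x_3$, as sections of $B$, is $N_0$. The section $\xi$ is not identically zero on $N_0$, and $BN_0=0$, so it has no zero there. Hence $|B|$ is free.

The degree of the morphism is the order of the stabilizer of $\xi$ in the Galois group of $f$. The products $z_1z_2$, $z_1z_3$, $z_2z_3$ transform by the three nontrivial characters of this group. By \eqref{xi}, the stabilizer is trivial if $\eps\ne0$ and has order 2 if $\eps=0$.
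\end{proof}

The curves of $|B|$ disjoint from $N_0$ are therefore exactly the curves
\[
\Ga_c:=\dv(\xi+c_1x_1+c_2x_2+c_3x_3)+N_0,\qquad c\in\A^3 .
\]
By \eqref{odd} and \eqref{L}, the double cover $\tX$ attached to $\Ga_c$ is the normalization of $Y_\tau$ in the extension
\begin{equation}\label{root}
w^2=(\xi+c_1x_1+c_2x_2+c_3x_3)\,l_1l_2l_3/x_3^4 .
\end{equation}

\section{Enriques surfaces with 7 nodal curves: the six lines}\label{structure}
In this section $(Y,N,L)$ is an arbitrary triple, and we show that it comes from Construction \ref{constr}. For any class $C$ we have $C^*B=CB$, so the index theorem gives
\begin{equation}\label{index}
6C^2+3n(C)\le(CB)^2,
\end{equation}
with equality only if $C^*$ is numerically proportional to $B$.

\begin{lem}\label{code}
The components of $N$ can be labelled $N_0$ and $N_i,N_i'$ $(i=1,2,3)$ in such a way that $B-N_0-N_i-N_i'$ is divisible by $2$ in $\Pic(Y)$ for each $i$.
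\end{lem}
\begin{proof}
By (E1) there is a class $F$ with $F^2=0$ and $FB\in\{1,2\}$. Since $B+N\equiv2L$, the integers $n(F)$ and $FB$ have the same parity. As $3n(F)\le(FB)^2$ by \eqref{index}, we must have $FB=2$ and $n(F)=0$.

Thus $F$ and the components of $N$ span a totally isotropic subspace of $\Num(Y)/2\Num(Y)$. Its dimension is at most 5, so these eight classes satisfy at least three independent relations. For a set $I$ of components of $N$, write $N_I$ for their sum. If $F+N_I=2G$ in $\Num(Y)$, then $G^2=-|I|/2$ and $GL=(1-|I|)/2$, and these cannot both be integers. So no relation involves $F$.

Hence the sets $I$ with $N_I\in2\Num(Y)$ form a $\Z_2$-vector space of dimension at least 3. Those with $N_I\in2\Pic(Y)$ form a subspace of dimension at least 2. Every nonempty such $I$ has four elements, because $(N_I/2)^2=-|I|/2$ is even. Two distinct ones therefore share exactly two elements. So we can label the curves in such a way that $N_j+N_j'+N_k+N_k'\in2\Pic(Y)$ for $1\le j<k\le3$. Since $B+N\in2\Pic(Y)$, the lemma follows.
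\end{proof}

Set $H:=B-N_0$. Then $H^2=4$, $HN_0=2$, and $HN_i=HN_i'=0$ for $i=1,2,3$.

\begin{lem}\label{free}
The systems $|H|$ and $|H+K_Y|$ are base point free of dimension $2$.
\end{lem}
\begin{proof}
For a class $C$ write $b:=CB$ and $h:=CH$, so that $CN_0=b-h$. If $h$ is odd, then $C(N_i+N_i')$ is odd for $i=1,2,3$ by Lemma \ref{code}. Hence
\begin{equation}\label{parity}
n(C)\ge(b-h)^2,\qquad\text{and}\qquad n(C)\ge(b-h)^2+3\ \text{ if $h$ is odd}.
\end{equation}

Suppose that $C$ is an irreducible curve with $h<0$. Since $b\ge0$, \eqref{parity} gives $n(C)\ge b^2+4$, both for $h=-1$ and for $h\le-2$. As $C^2\ge-2$, the left side of \eqref{index} is at least $3b^2$. So $b=0$, equality holds, and $C^*$ is numerically trivial. But $C$ is not a component of $N$, so $C^*$ is effective and nonzero. This contradiction shows that $H$ is nef.

Suppose that $C$ is a class with $C^2=0$ and $h=1$. Then \eqref{index} and \eqref{parity} give $3(b-1)^2+9\le b^2$, which has no real solution. The lemma now follows from (E2), vanishing and Riemann--Roch.
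\end{proof}

\begin{thm}\label{all}
For every triple $(Y,N,L)$ there exist $\tau\in U$ and an isomorphism of triples $\phi\colon Y\to Y_\tau$. There are only finitely many such pairs $(\tau,\phi)$.
\end{thm}
\begin{proof}
Let $f\colon Y\to\pp^2$ be the morphism of degree 4 given by $|H|$.

\smallskip
\noindent{\bf Step 1:} {\em $f$ is birationally a bidouble cover branched on three pairs of lines, and no point lies on a line from each pair.}

The two halves of $H-N_i-N_i'$ in $\Pic(Y)$ have square 0 and degree 3 on $B$. By Riemann--Roch they are represented by effective divisors $D_i$ and $D_i'\equiv D_i+K_Y$. So there are lines $l_i,l_i'$ with
\[
f^*l_i=2D_i+N_i+N_i',\qquad f^*l_i'=2D_i'+N_i+N_i'.
\]
The six lines are distinct, since the components of odd multiplicity determine $i$, and $D_i\ne D_i'$.

Let $z_i\in H^0(H+K_Y)$ be a section with divisor $D_i+D_i'+N_i+N_i'$. After trivializing $\OO_Y(2K_Y)$ and rescaling, we have $z_i^2=l_il_i'$. As the lines are distinct, $z_1/z_3$ and $z_2/z_3$ generate an extension of $\C(\pp^2)$ of degree 4. Hence
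\begin{equation}\label{field}
\C(Y)=\C(\pp^2)\left(\sqrt{l_1l_1'/l_3l_3'},\ \sqrt{l_2l_2'/l_3l_3'}\right).
\end{equation}
In particular $z_1,z_2,z_3$ are linearly independent. By Lemma \ref{free} they have no common zero, so the three conics $l_il_i'=0$ have no common point.

\smallskip
\noindent{\bf Step 2:} {\em After relabelling, one of the following holds:

a) $f(N_0)$ is a smooth conic tangent to the six lines;

b) $f(N_0)$ is a line, which meets $l_1,l_1',l_3$ only at a point $P_1$ and meets $l_2,l_2',l_3'$ only at another point $P_2$.}

Since $N_0$ is disjoint from $N_i$ and $N_i'$, each of the six lines either contains $f(N_0)$ or pulls back to a double point of $N_0$. If $f$ embeds $N_0$ as a conic, we are in case a). Otherwise $N_0$ is a double cover of a line, branched at two points $P_1,P_2$, and each of the six lines contains $P_1$ or $P_2$.

By Step 1, both lines of some pair miss $P_2$, and hence contain $P_1$. Call this pair $l_1,l_1'$. Likewise both lines of another pair, say $l_2,l_2'$, miss $P_1$ and contain $P_2$. Suppose that $l_3$ and $l_3'$ both contain $P_1$. Then $\sqrt{l_1l_1'/l_3l_3'}$ defines a double cover of the pencil of lines through $P_1$, with four branch points. By \eqref{field}, $Y$ dominates an elliptic curve, which contradicts $q(Y)=0$. The same applies to $P_2$. So one line of the third pair contains only $P_1$ and the other contains only $P_2$, and we are in case b).

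\smallskip
\noindent{\bf Step 3:} {\em Identification with Construction \ref{constr}.}

The classes $L$ and $2H+N_0-D_1-D_2-D_3$ have the same double, so they differ by $0$ or $K_Y$. Exchanging $(D_1,l_1)$ with $(D_1',l_1')$ if necessary, we may assume that \eqref{L} holds. This exchange preserves the conclusion of Step 2.

Choose coordinates such that $l_3=x_1$, $l_3'=x_2$, and $x_3=0$ is the line joining the two points where $l_3$ and $l_3'$ meet $f(N_0)$. Then $f(N_0)$ is the curve $x_3^2=\eps^2x_1x_2$, with $\eps\ne0$ in case a) and $\eps=0$ in case b). In both cases, for $\{i,j\}=\{1,2\}$, each of $l_i,l_i'$ has an equation of the form
\[
x_i+2ax_3+\eps^2a^2x_j=0,\qquad a\ne0.
\]
Substituting $\lambda_ix_i$ for $x_i$ $(i=1,2)$ replaces $a$ by $a/\lambda_i$ and $\eps^2$ by $\lambda_1\lambda_2\eps^2$. So there is a unique such rescaling for which $a=1$ for both $l_1$ and $l_2$. The six lines are now those of \eqref{lines}, for some $\tau\in U$.

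By \eqref{field} there is a birational map $\phi\colon Y\to Y_\tau$ over $\pp^2$. A birational map between smooth Enriques surfaces is an isomorphism. The Galois group of $f$ acts transitively on the irreducible curves dominating $Q=0$, so we can choose $\phi$ to match the two curves $N_0$. By \eqref{odd} it also matches the divisors $N_i+N_i'$ and $D_i$. Hence it matches $N$ and $L$.

\smallskip
\noindent{\bf Step 4:} {\em Finiteness.}

Any pair $(\tau,\phi)$ singles out a component $N_0$ of $N$. This determines the morphism $f$ given by $|B-N_0|$, and hence its six branch lines. There are finitely many choices of $N_0$ and of a labelling of the lines. As in Step 3, each choice determines the coordinates on $\pp^2$, and therefore $\eps^2$, $a_1$ and $a_2$. It then determines $\phi$ up to the Galois group.
\end{proof}

\begin{rem}
In \cite[Thm.~5.2]{mp} the same Enriques surfaces are presented as quotients by $\Z_2^3$ of K3 surfaces embedded in $(\pp^1)^3$ by three elliptic pencils $|C_i|$. That statement is not used here, and it needs an exception for the surfaces of \cite[Example~3.6]{mp}. In the notation of that paper, the rational curve $A_1$ has degrees $2,0,0$ on the pencils $|F_i|$, which pull back to $4C_i$. It passes through exactly three nodes, and their inertia groups generate a subgroup of order 4. So each component of its preimage has degrees $2,0,0$ on the $C_i$, and is mapped two-to-one onto a line of $(\pp^1)^3$. Theorem \ref{all} includes these surfaces, so the results of \cite{mp} on $\mcE$ are unaffected.
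\end{rem}

\section{The family of surfaces with $p_g=0$ and $K^2=3$}\label{family}
It remains to let the parameters vary.

\begin{proof}[Proof of Theorem \ref{main}]
Equations \eqref{T} define a family $\cT\to U$ of complete intersections, which is therefore flat. Near a node of a fibre, $\cT$ is given analytically by an equation $\alpha\beta-\gamma^2=g(\tau)$. Nearby fibres are smooth outside these twelve neighbourhoods and have twelve nodes, so each function $g$ vanishes identically. Hence blowing up the singular locus of $\cT$ resolves all the fibres at once. Dividing by $\iota$, we get a smooth projective family $\cY\to U$ with fibres $Y_\tau$.

The divisors $N_0$ and $N_i+N_i'$ are the restrictions of divisors on $\cY$: the image of $s_1=s_2=0$, and the part of the exceptional divisor lying over $P_i$. Looking at a general fibre, we see that the divisor of $l_i$ on $\cY$ decomposes as in \eqref{odd}. So \eqref{L} defines a line bundle on $\cY$. By \eqref{xi} the curves $\Ga_c$ form a divisor on $\cY\times\A^3$, and the relation $2L\equiv\Ga_c+N$ holds on this total space. Let
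\[
\cU:=\{(\tau,c)\in U\times\A^3\mid \Ga_c\subset Y_\tau\text{ is admissible}\}.
\]
This set is open, since reduced curves with at most simple singularities form an open subset of any proper flat family. By Proposition \ref{system} and Bertini's theorem, $\cU$ maps onto $U$. In particular it meets $\eps=0$.

Over $\cU$ the double covers $\tX$ form a flat projective family of surfaces with canonical singularities. By Proposition \ref{up} their plurigenera are constant. So the relative canonical model is flat and commutes with base change, and it defines a morphism $\Psi\colon\cU\to\mcM$. The image of $\Psi$ is contained in $\mcE$ by Proposition \ref{up}. It is all of $\mcE$ by Proposition \ref{down} and Theorem \ref{all}.

Fix $X\in\mcE$. A point $(\tau,c)\in\Psi^{-1}(X)$ gives an involution $\si$ in the finite group $\Aut(X)$. The involution determines $Y$, as the minimal model of $X/\si$, and $\tX$, as the normalization of $Y$ in $\C(X)$. So it determines $L$ and the branch divisor, which can be written as $\Ga+N$ in only finitely many ways. By Theorem \ref{all} there remain finitely many pairs $(\tau,\phi)$, and the equality $\phi(\Ga)=\Ga_c$ determines $c$. Hence $\Psi$ has finite fibres.

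The assertions on the bicanonical map follow from Propositions \ref{up} and \ref{system}.
\end{proof}

\begin{cor}
The surfaces of $\mcE$ with $\deg\fie=4$ form an irreducible closed subset of $\mcE$ of dimension $5$. Its complement is the set of surfaces in case ii) of Theorem \ref{image}, which is therefore irreducible and unirational of dimension $6$.
\end{cor}
\begin{proof}
By Theorem \ref{main} the two sets are the images under $\Psi$ of $\cU\cap\{\eps=0\}$ and $\cU\cap\{\eps\ne0\}$. The first is closed in $\mcE$, because it is the locus where the map $\Sym^3H^0(2K_X)\to H^0(6K_X)$ is not injective.
\end{proof}

Finally, the fundamental group is obtained from Naie's computation, as in \cite[Cor.~7.4]{mp}.

\begin{cor}
The minimal model of every surface in $\mcE$ has fundamental group $\Z_2^2\times\Z_4$.
\end{cor}
\begin{proof}
Since $\cU$ is connected, simultaneous resolution of canonical singularities shows that these minimal models are all diffeomorphic. They include the Keum--Naie surfaces with $K^2=3$, which are constructed as double covers of the kind considered in Proposition \ref{up}, and which have this fundamental group by \cite[Thm.~3.1]{naie}.
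\end{proof}

\end{document}
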